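\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,hmargin=2.7cm,vmargin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\SC}{\mathcal{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\dot{\mathbf{F}}}
\newcommand{\TL}{\F^{\alpha}_{p,q}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title[Variable anisotropy and wavelet bases of infinite order]
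{Triebel-Lizorkin spaces with variable anisotropy and orthonormal wavelet bases of infinite order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Meyer-type wavelet bases are constructed in the absence of any group structure. For every ellipsoid cover of $\R^d$, i.e., an anisotropy that may change with position and scale, and for every doubling measure $\mu$, the space $L^2(\mu)$ is shown to have an orthonormal basis of uniformly localized Schwartz functions that are orthogonal to all polynomials. This yields Triebel-Lizorkin spaces $\TL$ with variable anisotropy for all $\alpha\in\R$ and $p,q\in(0,\infty]$, which are characterized by Peetre-type maximal functions and by one and the same basis. As an application, the energy of the linearized Monge-Amp\`ere operator is diagonalized up to constants that depend only on the dimension and on the bounds for the determinant.
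\end{abstract}

\maketitle

\section{Introduction}

In \cite{KVV1,KVV2}, Koppensteiner, van Velthoven and Voigtlaender described the Triebel-Lizorkin spaces $\TL(A)$ of an expansive matrix $A$ (see \cite{BH,B07}) by maximal functions and by the decay of wavelet coefficients. They deduced the existence of frames and of Riesz sequences whose duals are molecules of a prescribed finite order. These results rest on a group of translations and dilations. The aim of this paper is to dispense with the group, so that the anisotropy may vary with position and scale, and to replace the frames and Riesz sequences by a single orthonormal basis of infinite order.

The geometry is that of Dahmen, Dekel and Petrushev \cite{DDP}. Let $\B$ be the open Euclidean unit ball. An \emph{ellipsoid cover} $\Theta$ of $\R^d$ is a family
\[
\theta_j(x)=x+M_{x,j}\B,\qquad M_{x,j}\in \mathrm{GL}(d,\R),\quad x\in\R^d,\ j\in\Z,
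\]
for which there are $b>1$, $C_0\geq 1$ and $0<\zeta_-\le\zeta_+$ such that
\begin{equation}\label{eq:volume}
C_0^{-1}b^{-j}\le|\theta_j(x)|\le C_0b^{-j}
\end{equation}
and, whenever $j\le k$ and $\theta_j(x)\cap\theta_k(y)\neq\emptyset$,
\begin{equation}\label{eq:shape}
\|M_{x,j}^{-1}M_{y,k}\|\le C_0b^{-\zeta_-(k-j)},\qquad
\|M_{y,k}^{-1}M_{x,j}\|\le C_0b^{\zeta_+(k-j)}.
\end{equation}
Up to a reparametrization of the scales, these are the continuous covers of \cite{DDP}; see also \cite{BLW,Dekel}. An expansive matrix corresponds to $M_{x,j}=A^{-j}$ and $b=|\det A|$. In general, the ellipsoids may turn and change their eccentricity at every scale, and no regularity of $x\mapsto M_{x,j}$ is assumed. A Radon measure $\mu$ on $\R^d$ is called \emph{doubling} if
\[
0<\mu(\theta_j(x))\le C_\mu\,\mu(\theta_{j+1}(x)),\qquad x\in\R^d,\ j\in\Z .
\]
Lebesgue measure is doubling, but a doubling measure may also be singular.

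\subsection{Wavelet bases}
The main result is an analogue of the Meyer basis \cite{LM} for every pair $(\Theta,\mu)$. In its statement, each index $\gamma$ has a level $j_\gamma\in\Z$ and a center $x_\gamma\in\R^d$, and we put $\theta_\gamma=\theta_{j_\gamma}(x_\gamma)$ and $M_\gamma=M_{x_\gamma,j_\gamma}$.

\begin{theorem}\label{thm:basis}
Let $\Theta$ be an ellipsoid cover of $\R^d$ and let $\mu$ be a doubling measure. Then $L^2(\mu)$ has an orthonormal basis $(\psi_\gamma)_{\gamma\in\Gamma}$ of real-valued functions such that:
\begin{enumerate}[(i)]
\item $\sup_{j\in\Z,\,x\in\R^d}\#\{\gamma\in\Gamma: j_\gamma=j,\ x_\gamma\in\theta_j(x)\}<\infty$;
\item the functions $\mu(\theta_\gamma)^{1/2}\,\psi_\gamma(x_\gamma+M_\gamma\,\cdot\,)$, $\gamma\in\Gamma$, form a bounded subset of $\SC(\R^d)$;
\item $\int\psi_\gamma(x)\,x^\sigma\,d\mu(x)=0$ for all $\gamma\in\Gamma$ and all $\sigma\in\N_0^d$.
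\end{enumerate}
The bounds in \textup{(i)} and \textup{(ii)} depend only on $d,b,C_0,\zeta_\pm$ and $C_\mu$.
\end{theorem}

Bases with these properties are usually built on the Fourier side, as in \cite{LM,BS}. Without translation invariance, the closest results that we know of have finite order. For ellipsoid covers, there are the two-level-split systems of \cite{DDP} and the frames of \cite{DHP}, with a fixed number of vanishing moments. On spaces of homogeneous type, Auscher and Hyt\"onen \cite{AH} constructed orthonormal bases that are H\"older continuous and have mean zero. For doubling measures in Euclidean geometry, finitely many vanishing moments are attained by discontinuous orthonormal bases \cite{RSW} and by smooth frames \cite{Alpert}. Theorem~\ref{thm:basis} seems to be new already for intervals and doubling measures on the line.

The difficulty lies in the infinite order. An approximate multiresolution analysis can be made exact by a Neumann series, or one level after another. An error $\varepsilon$ between adjacent levels then gives a bound $\varepsilon^k$ between levels at distance $k$, which amounts to finite smoothness or decay. This loss reflects the fact that the algebra of almost diagonal operators is not closed under inversion \cite{Tch}. The new ingredient, Proposition~\ref{prop:nested}, is to correct the levels in the order of repeated bisection. The distances along each chain of dependence then double, and an error that decays faster than every exponential survives all corrections.

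\subsection{Maximal and wavelet characterizations}
Now let $\mu$ be Lebesgue measure. An \emph{approximation of the identity} is a family of symmetric operators $S_j$, $j\in\Z$, that fix all polynomials and whose kernels are smooth and rapidly decaying relative to the ellipsoids of level $j$; see Definition~\ref{def:regular}. Such families exist by Lemma~\ref{lem:approx}. Put $D_j=S_j-S_{j-1}$. For measurable functions $g_j$, let
\[
\|(g_j)\|_{p,q}=\big\|\,\|(g_j(\cdot))_j\|_{\ell^q}\big\|_{L^p},
\]
except when $p=\infty$ and $q<\infty$, in which case
\[
\|(g_j)\|_{\infty,q}=\sup_{l\in\Z,\,w\in\R^d}\bigg(\frac1{|\theta_l(w)|}\int_{\theta_l(w)}\sum_{j\geq l}|g_j(x)|^q\,dx\bigg)^{1/q}.
\]
The \emph{Triebel-Lizorkin space} $\TL(\Theta)$ consists of all $f\in\SC'/\mathcal P$ such that
\[
\|f\|_{\TL(\Theta)}:=\|(b^{\alpha j}D_jf)\|_{p,q}<\infty .
\]
Let $\rho$ be the quasi-distance of $\Theta$ (Lemma~\ref{lem:geometry}). The Peetre-type maximal function and the coefficient function of level $j$ are
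\[
D^{**}_{j,\beta}f(x)=\sup_{y\in\R^d}\frac{|D_jf(y)|}{(1+b^j\rho(x,y))^\beta},\qquad
\mathcal C_jf=\sum_{\gamma:\,j_\gamma=j}|\langle f,\psi_\gamma\rangle|\,|\theta_\gamma|^{-1/2}\,\mathbf 1_{\theta_\gamma}.
\]

\begin{theorem}\label{thm:spaces}
Let $(S_j)$ be any approximation of the identity and let $(\psi_\gamma)$ be any basis as in Theorem~\ref{thm:basis}, both for Lebesgue measure. Let $\alpha\in\R$, $p,q\in(0,\infty]$ and $\beta>1/\min\{p,q\}$. Then
\begin{equation}\label{eq:equiv}
\|f\|_{\TL(\Theta)}\asymp\|(b^{\alpha j}D^{**}_{j,\beta}f)\|_{p,q}\asymp\|(b^{\alpha j}\mathcal C_jf)\|_{p,q},\qquad f\in\SC'/\mathcal P .
\end{equation}
In particular, $\TL(\Theta)$ does not depend on $(S_j)$. The map $f\mapsto(\langle f,\psi_\gamma\rangle)_{\gamma}$ is an isomorphism from $\TL(\Theta)$ onto the space of all sequences for which the last quantity in \eqref{eq:equiv} is finite. The expansion $f=\sum_\gamma\langle f,\psi_\gamma\rangle\psi_\gamma$ converges unconditionally in the weak$^*$ sense, and in $\TL(\Theta)$ if $p,q<\infty$.
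\end{theorem}

If $M_{x,j}=A^{-j}$, one may take for $S_j$ the Fourier multiplier with symbol $m((A^*)^{-j}\,\cdot\,)$, where $m\in C_c^\infty(\R^d)$ is real, even and equal to one near the origin. Hence $\TL(\Theta)=\TL(A)$ in this case (for $p=q=\infty$, see \cite[Theorem 4.1]{KVV2}), and the first equivalence in \eqref{eq:equiv} extends the discrete maximal characterizations of \cite{KVV1,KVV2}.

For general covers, earlier work treats Besov spaces of positive smoothness \cite{DDP} and Hardy spaces $H^p(\Theta)$ \cite{DPW,BLL}, whereas the Littlewood-Paley theory of spaces of homogeneous type \cite{HS} is confined to small $|\alpha|$. It is shown in Proposition~\ref{prop:hardy} that $H^p(\Theta)=\F^0_{p,2}(\Theta)$. Thus $(\psi_\gamma)$ is an unconditional basis of $H^p(\Theta)$ for all $p\in(0,1]$ at once.

\subsection{The linearized Monge-Amp\`ere operator}
Variable anisotropy occurs naturally for the Monge-Amp\`ere equation. Let $\phi\in C^\infty(\R^d)$ be convex with
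\begin{equation}\label{eq:MA}
\Lambda^{-1}\le\det D^2\phi\le\Lambda,
\end{equation}
and let $\Phi$ be the cofactor matrix of $D^2\phi$. The linearized operator is $L_\phi u=-\diver(\Phi\nabla u)=-\tr(\Phi D^2u)$. For $d\geq2$, condition \eqref{eq:MA} gives no bound on its ellipticity ratio. The role of balls is played by the \emph{sections}
\[
\Sigma(x,h)=\{y\in\R^d:\phi(y)<\phi(x)+\nabla\phi(x)\cdot(y-x)+h\}.
\]
The sections $\Sigma(x,4^{-j})$ are comparable to the ellipsoids of a cover $\Theta_\phi$ with $b=2^d$; see Lemma~\ref{lem:sections}.

\begin{theorem}\label{thm:MA}
Let $(\psi_\gamma)$ be the basis constructed in Theorem~\ref{thm:basis} for $\Theta_\phi$ and Lebesgue measure. Then, for all real-valued $u\in\SC(\R^d)$,
\begin{equation}\label{eq:energy}
\int_{\R^d}\Phi\nabla u\cdot\nabla u\,dx\asymp\sum_{\gamma\in\Gamma}4^{j_\gamma}|\langle u,\psi_\gamma\rangle|^2,
\end{equation}
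with constants depending only on $d$ and $\Lambda$. Moreover, there is $s_0=s_0(d,\Lambda)>0$ such that $L_\phi$ extends to an isomorphism from $\F^{s+1/d}_{2,2}(\Theta_\phi)$ onto $\F^{s-1/d}_{2,2}(\Theta_\phi)$ whenever $|s|<s_0$.
\end{theorem}

The energy space of $L_\phi$ is therefore $\F^{1/d}_{2,2}(\Theta_\phi)$, and a diagonal rescaling gives the stiffness matrix of $L_\phi$ a condition number bounded in terms of $d$ and $\Lambda$. Among the estimates previously known under \eqref{eq:MA} are the Harnack inequality of Caffarelli and Guti\'errez \cite{CG2} and the Poincar\'e inequality of Maldonado \cite{Mal}. Besov spaces for sections were introduced in \cite{HLL}, for smoothness close to zero.

\subsection*{Notation}
We write $X\lesssim Y$ if $X\le CY$, and $X\asymp Y$ if also $Y\lesssim X$. The constants may depend on $d,b,C_0,\zeta_\pm,C_\mu$, on fixed exponents and on the bounds of the families under consideration, but never on points or levels. The polynomials are denoted by $\mathcal P$. The space $\SC_0$ consists of the Schwartz functions all of whose Lebesgue moments vanish; its dual is $\SC'/\mathcal P$, with bilinear pairing $\langle\cdot,\cdot\rangle$. An integral operator and its kernel with respect to $\mu$ are denoted by the same letter, and $\|T\|$ is the operator norm on $L^2(\mu)$.

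\section{Ellipsoid covers and regular kernels}
In this section and the next, a cover $\Theta$ and a doubling measure $\mu$ are fixed.

\subsection{The quasi-distance}
By \eqref{eq:shape}, every sufficiently large $J_0\in\N$ has the engulfing property
\begin{equation}\label{eq:engulf}
\theta_k(y)\subset x+(1+2C_0)M_{x,j}\B\subset\theta_{j-J_0}(x)\qquad\text{if } j\le k \text{ and } \theta_j(x)\cap\theta_k(y)\neq\emptyset .
\end{equation}
The following facts are essentially contained in \cite{DDP,DPW}; see also \cite[Section 2]{BLL}.

\begin{lemma}\label{lem:geometry}
There are $J_0,\kappa\in\N$, a number $\eta$ with $1/\eta\in\N$, and a function $\rho$ such that $\rho^\eta$ is a metric on $\R^d$ and
\begin{equation}\label{eq:balls}
\theta_{j+J_0}(x)\subset B_j(x):=\{y:\rho(x,y)<b^{-j}\}\subset\theta_{j-J_0}(x).
\end{equation}
The functions $\nu_j(x,y)=1+b^j\rho(x,y)$ and $V_j(x)=\mu(B_j(x))\asymp\mu(\theta_j(x))$ satisfy
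\begin{gather}
\|M_{x,j}^{-1}M_{y,j}\|\lesssim\nu_j(x,y)^\kappa,\qquad
\nu_j(x,y)^{1/\kappa}\lesssim1+|M_{x,j}^{-1}(y-x)|\lesssim\nu_j(x,y)^\kappa,\label{eq:frames}\\
V_j(x)\lesssim\nu_j(x,y)^\kappa V_{j+1}(y),\qquad
\int\nu_j(x,y)^{-\kappa}\big(V_j(x)^{-1}+V_j(y)^{-1}\big)\,d\mu(y)\lesssim1 .\label{eq:doubling}
\end{gather}
Moreover, $\mu(\R^d)=\infty$.
\end{lemma}

\begin{proof}
By \eqref{eq:engulf}, the function $\inf\{b^{-j}:y\in\theta_j(x)\}$ is symmetric up to a constant and satisfies a quasi-triangle inequality. It is therefore equivalent to a power $\rho$ of a metric \cite{MS}, and \eqref{eq:balls} follows. In particular, $\rho$ induces the Euclidean topology.

Given $x,y$ and $j$, choose $i\le j$ with $y\in\theta_i(x)$ and $b^{j-i}\asymp\nu_j(x,y)$. Factoring through $M_{x,i}$ and using \eqref{eq:shape} gives both upper bounds in \eqref{eq:frames}, with exponent $\zeta_+$. If $\nu_j(x,y)$ is large, one can instead choose such an $i$ with $y\notin\theta_i(x)$, which gives the lower bound with exponent $\zeta_-$.

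By \eqref{eq:balls}, $\mu$ is doubling for $\rho$-balls. This yields \eqref{eq:doubling} for large $\kappa$, by summation over annuli. Lastly, for small $c>0$ and $y\to\infty$, the balls $\{z:\rho(y,z)<c\rho(0,y)\}$ leave every compact set while their measures stay bounded below. Hence $\mu$ is infinite.
\end{proof}

The inequalities $\nu_j(x,z)\lesssim\nu_j(x,y)+\nu_j(y,z)$ and $\nu_j\le\nu_{j+1}\le b\nu_j$ will be used without comment.

\subsection{Schwartz seminorms}
For smooth $f$, put
\[
\partial_j^\sigma f(y)=\partial_z^\sigma\big[f(y+M_{y,j}z)\big]_{z=0},\qquad
\|f\|_{x,j,N}=\sup_{y\in\R^d}\max_{|\sigma|\le N}\nu_j(x,y)^N|\partial_j^\sigma f(y)| .
\]
By \eqref{eq:frames}, the system $\|f\|_{x,j,N}$, $N\in\N$, is equivalent to the system of Schwartz seminorms of $f(x+M_{x,j}\,\cdot\,)$, uniformly in $x$ and $j$. By \eqref{eq:shape}, $\|f\|_{x,k,N}\le C_N^{|j-k|}\|f\|_{x,j,N}$.

\begin{lemma}\label{lem:taylor}
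Let $1\le n\le N$ and $j\le k$, and let $p_y$ be the Taylor polynomial of $f$ at $y$ of degree less than $n$. Then
\[
|f(w)-p_y(w)|\lesssim_N b^{-\zeta_-n(k-j)}\,\nu_j(x,y)^{-N}\,\nu_k(y,w)^{3\kappa^3N}\,\|f\|_{x,j,N}.
\]
\end{lemma}

\begin{proof}
The vector $z=M_{y,j}^{-1}(w-y)$ satisfies $|z|\lesssim b^{-\zeta_-(k-j)}\nu_k(y,w)^\kappa$. Hence each point $\xi$ of the segment $[y,w]$ satisfies $\nu_j(y,\xi)\lesssim\nu_k(y,w)^{\kappa^2}$. At the corresponding point, the derivatives of order $n$ of $f(y+M_{y,j}\,\cdot\,)$ are bounded by a constant times
\[
\nu_j(y,\xi)^{\kappa n}\nu_j(x,\xi)^{-N}\|f\|_{x,j,N}\lesssim\nu_j(y,\xi)^{2\kappa N}\nu_j(x,y)^{-N}\|f\|_{x,j,N}.
\]
Taylor's formula gives the claim.
\end{proof}

\subsection{Regular kernels}
For a kernel $T$, define
\[
[T]_{j,s}=\sup_{x,y}\,\big(V_j(x)V_j(y)\big)^{1/2}\nu_j(x,y)^s\,|T(x,y)|,\qquad
|T|_{j,N}=\max_{|\sigma|,|\sigma'|\le N}\big[(\partial_j^\sigma\otimes\partial_j^{\sigma'})T\big]_{j,N}.
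\]
In the second norm it is always understood that $N\geq2\kappa$. The Schur test with the function $V_j^{-1/2}$ and \eqref{eq:doubling} give $\|T\|\lesssim[T]_{j,\kappa}$. Since $\nu_j(x,y)^s\lesssim\nu_j(x,z)^s+\nu_j(z,y)^s$, it also follows from \eqref{eq:doubling} that, for $s\geq\kappa$,
\begin{equation}\label{eq:algebra}
\begin{gathered}
[TU]_{j,s}\lesssim[T]_{j,s}[U]_{j,s},\qquad |TU|_{j,N}\lesssim|T|_{j,N}|U|_{j,N},\\
|TEU|_{j,N}\lesssim|T|_{j,N}[E]_{j,N}|U|_{j,N}.
\end{gathered}
\end{equation}
A change of level has at most an exponential cost:
\begin{equation}\label{eq:level}
|T|_{k,N}\le C_N^{|j-k|}\,|T|_{j,N}.
\end{equation}

\begin{definition}\label{def:regular}
Let $\K$ be the $*$-algebra of smooth kernels $T$ with $|T|_{0,N}<\infty$ for all $N$. A family $(T_j)$ in $\K$ is \emph{regular} if $\sup_j|T_j|_{j,N}<\infty$ for all $N$. An operator $T\in\K$ \emph{reproduces polynomials} if $\int T(\cdot,y)p(y)\,d\mu(y)=p$ for all $p\in\mathcal P$. An \emph{approximation of the identity} is a regular family $(S_j)_{j\in\Z}$ of real symmetric kernels that reproduce polynomials.
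\end{definition}

Operators in $\K$ preserve $\SC(\R^d)$, and they act associatively on functions of polynomial growth. By \eqref{eq:doubling}, a family $(T_j)$ is regular if and only if, for all $\sigma$ and $N$,
\begin{equation}\label{eq:rows}
\sup_{j,x}\,V_j(x)\,\|\partial_j^\sigma T_j(x,\cdot)\|_{x,j,N}<\infty,
\end{equation}
where $\partial_j^\sigma$ acts on the first variable. The same holds with the variables interchanged.

\begin{lemma}\label{lem:cancel}
For all $N,R\in\N$ there is $N'\in\N$ such that the following holds for $j\le k$ and $f,g\in\SC(\R^d)$.
\begin{enumerate}[(i)]
\item If $\int gp\,d\mu=0$ for all $p\in\mathcal P$, then
\[
\Big|\int fg\,d\mu\Big|\lesssim b^{-R(k-j)}\nu_j(x,y)^{-N}V_k(y)\,\|f\|_{x,j,N'}\|g\|_{y,k,N'}.
\]
\item If $(T_k)$ is regular and reproduces polynomials, then $\|f-T_kf\|_{x,j,N}\lesssim b^{-R(k-j)}\|f\|_{x,j,N'}$.
\end{enumerate}
\end{lemma}

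\begin{proof}
Let $p_y$ be as in Lemma~\ref{lem:taylor}, applied with both parameters equal to a large $n>N$. For (i), replace $f$ by $f-p_y$ and integrate. For (ii), note that, for $|\sigma|\le N$,
\[
\partial_k^\sigma(f-T_kf)(y)=-\int\partial_k^\sigma T_k(y,w)\,\big(f(w)-p_y(w)\big)\,d\mu(w).
\]
By \eqref{eq:rows}, this is at most a constant times $b^{-\zeta_-n(k-j)}\nu_j(x,y)^{-N}\|f\|_{x,j,n}$. Passing from $\partial_k^\sigma$ to $\partial_j^\sigma$ costs a factor $b^{\zeta_+N(k-j)}$, which is absorbed if $n$ is large.
\end{proof}

\subsection{Inversion and spectral projections}
On a single level, inversion does preserve localization. The next lemma is a variant of Jaffard's theorem \cite{Jaf}. A proof is included because it will be essential that the same $N$ occurs in the hypothesis and in the conclusion.

\begin{lemma}\label{lem:inverse}
Let $T\in\K$ and suppose that $I+T$ is invertible on $L^2(\mu)$. Then $U=(I+T)^{-1}-I$ belongs to $\K$, and $|U|_{j,N}$ is bounded in terms of $N$ and upper bounds for $|T|_{j,N}$ and $\|(I+T)^{-1}\|$.
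\end{lemma}

\begin{proof}
Put $R=(I+T)^{-1}$. Then $U=-T+TRT$ has a continuous kernel. Fix $x_0,y_0\in\R^d$, let
\[
g=b^{j\eta}\min\{\rho(\cdot,y_0),\rho(x_0,y_0)\}^\eta,
\]
and let $\delta X=gX-Xg$. The derivation $\delta$ multiplies a kernel by $g(x)-g(y)$. Here $|g(x)-g(y)|\le\nu_j(x,y)^\eta$, whereas $1+g(x_0)-g(y_0)\geq\nu_j(x_0,y_0)^\eta$. The constants below depend on the stated upper bounds, but not on $x_0,y_0$.

For $m\le n:=\kappa/\eta$ we have $[\delta^mT]_{j,\kappa}\le[T]_{j,2\kappa}\lesssim1$. Thus $\|\delta^mT\|\lesssim1$, and the row and the column of $\delta^mT$ at a point $x$ have $L^2(\mu)$-norm $\lesssim V_j(x)^{-1/2}$. From $\delta R=-R(\delta T)R$ and the Leibniz rule, it follows that $\|\delta^mR\|\lesssim1$. The Leibniz rule and the Cauchy-Schwarz inequality now give
\[
|\delta^m(TRT)(x_0,y_0)|\lesssim\big(V_j(x_0)V_j(y_0)\big)^{-1/2},\qquad 0\le m\le n .
\]
Hence $[U]_{j,\kappa}\lesssim1$. Next, evaluating $\delta U=-(I+U)(\delta T)(I+U)$ at $(x_0,y_0)$ and using \eqref{eq:algebra} yields
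\[
[U]_{j,s+\eta}\lesssim[U]_{j,s}+(1+[U]_{j,s})^2\,[T]_{j,s+\eta},\qquad s\geq\kappa .
\]
After finitely many steps, $[U]_{j,N}\lesssim1$. Finally, apply \eqref{eq:algebra} to $U=-T+T^2+TUT$.
\end{proof}

For self-adjoint $T$, let $\chi(T)$ denote the spectral projection of $T$ for the interval $(1/2,\infty)$.

\begin{lemma}\label{lem:chi}
Let $T\in\K$ be self-adjoint and let $E$ be an orthogonal projection with $\|T-E\|\le1/4$.
\begin{enumerate}[(i)]
\item $\|\chi(T)-E\|\le2\|T-E\|$.
\item $\chi(T)\in\K$, and $|\chi(T)|_{j,N}$ is bounded in terms of $N$ and an upper bound for $|T|_{j,N}$.
\item If $T$ reproduces polynomials, then so does $\chi(T)$.
\item If $E\in\K$ and $|T|_{j,N},|E|_{j,N}\le H$, then $|\chi(T)-E|_{j,N}\lesssim_{N,H}|T-E|_{j,N}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The spectrum of $T$ lies within distance $\|T-E\|$ of $\{0,1\}$. Hence $\|\chi(T)-T\|\le\|T-E\|$, which proves (i). Furthermore,
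\[
\chi(T)=\frac1{2\pi i}\oint_{|z-1|=1/2}(z-T)^{-1}\,dz,
\]
and $\|(z-T)^{-1}\|\le4$ on the contour. By Lemma~\ref{lem:inverse}, $(z-T)^{-1}=z^{-1}(I+U_z)$ with $U_z\in\K$ satisfying uniform bounds. The term $z^{-1}I$ integrates to zero, so (ii) follows. If $Tp=p$, then $z^{-1}(I+U_z)p=(z-1)^{-1}p$, which gives (iii). Assertion (iv) follows from \eqref{eq:algebra} and the identity $(z-T)^{-1}-(z-E)^{-1}=(z-T)^{-1}(T-E)(z-E)^{-1}$.
\end{proof}

\section{Construction of wavelet bases}\label{sec:construction}
The construction passes from an approximation of the identity to projections, then to nested projections, and finally to a basis. All operators that are constructed have real kernels.

\subsection{Approximations of the identity}
The moments are corrected one degree at a time, in the manner of Borel's theorem. For Lebesgue measure, compare \cite{Duran}.

\begin{lemma}\label{lem:approx}
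There exists an approximation of the identity.
\end{lemma}

\begin{proof}
Fix $\omega\in C_c^\infty(2\B)$ with $0\le\omega\le1$ and $\omega=1$ on $\B$. In the first two steps, a level and a point are fixed. After an affine change of variables, a shift of the levels and a normalization of $\mu$, we may assume that they are $0$ and $0$, that $M_{0,0}=I$ and that $V_0(0)=1$.

\medskip\noindent\textbf{Step 1.}
Let $n,l\in\N_0$ and $M=M_{0,-l}$. On polynomials of degree at most $n$,
\begin{equation}\label{eq:gram}
\frac1{V_{-l}(0)}\int(p^2\omega)(M^{-1}y)\,d\mu(y)\asymp_n\sup_{\B}|p|^2 .
\end{equation}
The upper bound is clear. For the lower bound, note that $|p|\geq\frac12\sup_\B|p|$ on some ball in $\B$ whose radius depends only on $n$ and $d$. By \eqref{eq:shape}, the image of this ball under $M$ contains an ellipsoid of $\Theta$ of level $-l+i$, with $i$ depending only on $n$. This ellipsoid has measure $\gtrsim_nV_{-l}(0)$.

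For $|\sigma|=n$, consider the functional that maps $p$ to the coefficient of $y^\sigma$ in $p(M^{-1}y)$. Its norm is $\lesssim\|M^{-1}\|^n\lesssim b^{-\zeta_-nl}$. Let the polynomial $q_\sigma$ represent it with respect to the form \eqref{eq:gram}, and put $h_\sigma=V_{-l}(0)^{-1}(q_\sigma\omega)(M^{-1}\,\cdot\,)$. For $y\in\supp h_\sigma$ we have $\nu_0(0,y)\lesssim b^l$ and $\|M^{-1}M_{y,0}\|\lesssim1$. Therefore,
\begin{equation}\label{eq:hsigma}
\int h_\sigma(y)\,y^{\sigma'}\,d\mu(y)=\delta_{\sigma,\sigma'}\quad(|\sigma'|\le n),\qquad
\|h_\sigma\|_{0,0,N}\lesssim_{n,N}b^{(N-\zeta_-n)l}.
\end{equation}

\medskip\noindent\textbf{Step 2.}
Define recursively
\[
K_n(x,y)=\sum_{|\sigma|=n}a_\sigma(x)h_\sigma(y),\qquad a_\sigma(x)=x^\sigma-\sum_{m<n}\int K_m(x,y)\,y^\sigma\,d\mu(y),
\]
where $h_\sigma$ is taken with a parameter $l=l_n$, and $l_0=0$. Each $a_\sigma$ is a polynomial of degree at most $n$ whose coefficients are bounded in terms of $n$ and $l_0,\dots,l_{n-1}$. For $n\geq1$, we can thus use \eqref{eq:hsigma} to choose $l_n$ so large that
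\[
\|\partial_x^{\sigma'}K_n(x,\cdot)\|_{0,0,N}\le2^{-n}\qquad\text{for } x\in2\B,\ N\le\zeta_-n/2\ \text{ and all }\sigma' .
\]
The numbers $l_n$ depend only on the structural constants. Hence $K=\sum_nK_n$ satisfies $\|\partial_x^{\sigma'}K(x,\cdot)\|_{0,0,N}\lesssim_{\sigma',N}1$ on $2\B$. Since $K_m$ annihilates $y^\sigma$ for $m>|\sigma|$, we have $\int K(x,y)y^\sigma\,d\mu(y)=x^\sigma$ for all $\sigma$ and $x\in2\B$.

\medskip\noindent\textbf{Step 3.}
For $j\in\Z$, choose a maximal $b^{-j-J_0}$-separated set $\{x_i\}$ with respect to $\rho$. The ellipsoids $\theta_j(x_i)$ cover $\R^d$, and their doubles have bounded overlap. Dividing the functions $\omega(M_{x_i,j}^{-1}(\cdot-x_i))$ by their sum gives a partition of unity $(\omega_i)$ with $\|\omega_i\|_{x_i,j,N}\lesssim_N1$. Let $K^{(i)}$ be the kernel of Step~2 for the point $x_i$ and the level $j$. Then $T_j(x,y)=\sum_i\omega_i(x)K^{(i)}(x,y)$ satisfies \eqref{eq:rows} and reproduces polynomials. The operators $S_j=I-(I-T_j)^*(I-T_j)$ have these properties too, and they are symmetric.
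\end{proof}

\subsection{Projections on a single level}
We use the dyadic cubes of Christ \cite[Theorem 11]{Christ}, with the generations reindexed to match our levels. There are families $\D_j$, $j\in\Z$, of disjoint open sets that cover $\R^d$ up to a $\mu$-null set, such that $\D_{j+1}$ refines $\D_j$. There are also $J_1\in\N$ and $c>0$ such that each $Q\in\D_j$ has a center $x_Q$ with
\begin{equation}\label{eq:cubes}
\begin{gathered}
B_{j+J_1}(x_Q)\subset Q\subset B_{j-J_1}(x_Q),\\
\mu\big(\{x\in Q:\rho(x,Q^c)\le tb^{-j}\}\big)\lesssim t^{c}\mu(Q),\qquad t>0 .
\end{gathered}
\end{equation}
Let $E_j$ be the orthogonal projection onto the functions that are constant on each $Q\in\D_j$.

\begin{lemma}\label{lem:single}
For each $\varepsilon>0$ there is a regular family $(\Pi_j)_{j\in\Z}$ of orthogonal projections that reproduce polynomials and satisfy $\|\Pi_j-E_j\|\le\varepsilon$.
\end{lemma}

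\begin{proof}
Let $(S_j)$ be given by Lemma~\ref{lem:approx}. We claim that
\begin{equation}\label{eq:compatible}
\sup_j\big(\|(I-E_j)S_{j-L}\|+\|(I-S_{j+L})E_j\|\big)\to0\qquad\text{as }L\to\infty .
\end{equation}
Lemma~\ref{lem:taylor} with $n=1$, applied to the columns of $S_{j-L}$, and the Schur test show that the first norm is $\lesssim b^{-\zeta_-L}$. For the second, let $f=E_jf$, let $Q(x)\in\D_j$ be the cube containing $x$, and put
\[
a(x)=\int_{Q(x)^c}|S_{j+L}(x,y)|\,d\mu(y)\lesssim\big(1+b^{j+L}\rho(x,Q(x)^c)\big)^{-1}.
\]
Since $S_{j+L}1=1$, we have $(f-S_{j+L}f)(x)=\int_{Q(x)^c}S_{j+L}(x,y)(f(x)-f(y))\,d\mu(y)$. The Cauchy-Schwarz inequality and symmetry give $\|f-S_{j+L}f\|_2^2\lesssim\int a|f|^2\,d\mu$. By \eqref{eq:cubes} with $t=b^{-L/2}$, the means of $a$ over the cubes of $\D_j$ tend to zero uniformly. As $f$ is constant on these cubes, \eqref{eq:compatible} follows.

For fixed $L$, the self-adjoint operators
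\[
T_j=I-(I-S_{j-L})(I-S_{j+L}E_jS_{j+L})(I-S_{j-L})
\]
reproduce polynomials, and they form a regular family by \eqref{eq:algebra} and \eqref{eq:level}. By \eqref{eq:compatible}, $\sup_j\|T_j-E_j\|\to0$ as $L\to\infty$. Fix a large $L$, put $\Pi_j=\chi(T_j)$, and apply Lemma~\ref{lem:chi}.
\end{proof}

\subsection{Nested projections}
The following proposition is the heart of the paper. The order in which the levels are treated is reminiscent of nested dissection \cite{George}.

\begin{proposition}\label{prop:nested}
Let $(\Pi_j)_{j\in\Z}$ be a regular family of orthogonal projections that reproduce polynomials, and let $\varepsilon\in(0,1/2]$. Then there are $J\in\N$ and a regular family $(P_j)_{j\in J\Z}$ of orthogonal projections that reproduce polynomials and satisfy
\[
P_j\le P_{j+J},\qquad\|P_j-\Pi_j\|\le\varepsilon,\qquad j\in J\Z .
\]
\end{proposition}

\begin{proof}
For $h\in\N$, put
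\[
\tau(h)=\sup_j\|(I-\Pi_{j+h})\Pi_j\|,\qquad\tau_N(h)=\sup_j|(I-\Pi_{j+h})\Pi_j|_{j,N}.
\]
Lemma~\ref{lem:cancel}(ii), applied to the columns of $\Pi_j$ and their derivatives, shows that
\begin{equation}\label{eq:super}
\tau(h)+\tau_N(h)\lesssim_{N,R}b^{-Rh}\qquad\text{for all }N\text{ and }R .
\end{equation}
Let $h_v=2^vJ$ and $\varepsilon_v=\sum_{w\geq v}8^{w-v+1}\tau(h_w)$ for $v\in\N_0$, so that $\varepsilon_v=8\tau(h_v)+8\varepsilon_{v+1}$. By \eqref{eq:super}, we can fix $J$ so large that $\varepsilon_0\le\varepsilon$. Note that $J$ does not depend on $N$.

\medskip\noindent\textbf{Step 1.} \emph{(Bisection of a finite range of levels.)}
Fix $m\in\N$ and put
\[
\mathcal L_{m+2}=\{h_m\},\qquad\mathcal L_{m+1}=\{-h_m,h_m\},\qquad\mathcal L_v=h_v\Z\cap[-h_m,h_m]\quad(0\le v\le m).
\]
By downward induction on $v$, we construct increasing orthogonal projections $P_j\in\K$, $j\in\mathcal L_v$, that reproduce polynomials and satisfy $\|P_j-\Pi_j\|\le\varepsilon_v$. Start with $P_{h_m}=\Pi_{h_m}$.

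Let $j\in\mathcal L_v\setminus\mathcal L_{v+1}$. If $v\le m$, then $j\pm h_v$ are consecutive elements of $\mathcal L_{v+1}$, and we put $P_\pm=P_{j\pm h_v}$. If $v=m+1$, we put $P_+=P_{j+h_v}$ and $P_-=0$. In both cases, let
\[
G=P_+-P_-,\qquad T=P_-+G\Pi_jG,\qquad Z=P_-(I-\Pi_j)-(I-P_+)\Pi_j .
\]
Since $G\Pi_j=\Pi_j-P_-+Z$ and $P_-G=0$, it follows that
\begin{equation}\label{eq:identity}
T-\Pi_j=Z^*+ZG .
\end{equation}
The induction hypothesis gives $\|Z\|\le2\tau(h_v)+2\varepsilon_{v+1}$, whence $\|T-\Pi_j\|\le\varepsilon_v/2\le1/4$. Define $P_j=\chi(T)$. The operator $T$ is the identity on the range of $P_-$ and vanishes on the kernel of $P_+$, so $P_-\le P_j\le P_+$. It reproduces polynomials, because $G$ annihilates them if $v\le m$ and reproduces them if $v=m+1$. By Lemma~\ref{lem:chi}, $P_j$ has all the required properties.

\medskip\noindent\textbf{Step 2.} \emph{(Uniform bounds of every order.)}
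Fix $N$ and let $e_v=\max_{j\in\mathcal L_v}|P_j-\Pi_j|_{j,N}$, so that $e_{m+2}=0$. In \eqref{eq:identity}, write each $P_{j\pm h_v}$ as $\Pi_{j\pm h_v}$ plus an error, and transfer all norms to the level $j$ by \eqref{eq:level}. This gives
\[
|T-\Pi_j|_{j,N}\le C^{h_v}(1+e_{v+1})\big(\tau_N(h_v)+e_{v+1}\big),
\]
where $C$ depends on $N$, but not on $v$, $j$ or $m$. Lemma~\ref{lem:chi} now has two consequences.
\begin{enumerate}[(a)]
\item The number $e_v$ is bounded in terms of $N$, $v$ and an upper bound for $e_{v+1}$.
\item There is $K=K(N)\geq1$ such that $e_v\le K^{h_v}(\tau_N(h_v)+e_{v+1})$ whenever the right-hand side is at most one.
\end{enumerate}
By \eqref{eq:super}, there is $v_0=v_0(N)$ with $\tau_N(h_v)\le(2K)^{-2h_v}$ for all $v\geq v_0$. For $m\geq v_0$, we claim that
\[
e_v\le(2K)^{-h_v},\qquad v_0\le v\le m+2 .
\]
This holds for $v=m+2$. If it holds for $v+1$, then the relation $h_{v+1}=2h_v$ yields
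\[
K^{h_v}\big(\tau_N(h_v)+e_{v+1}\big)\le2K^{h_v}(2K)^{-2h_v}\le(2K)^{-h_v},
\]
and it holds for $v$ by (b). In particular, $e_{v_0}\le1$. Applying (a) another $v_0$ times shows that $e_0\lesssim_N1$, uniformly in $m\geq v_0$.

\medskip\noindent\textbf{Step 3.} \emph{(Passage to the limit.)}
Write $P_j^{(m)}$ for the projections of Step~1. By Step~2, the Arzel\`a-Ascoli theorem and a diagonal argument, there is a sequence $m\to\infty$ along which, for every $j\in J\Z$, the kernels $P_j^{(m)}$ converge locally uniformly with all derivatives. The limits $P_j$ inherit the bounds of Step~2, so they form a regular family. By dominated convergence, they are symmetric, reproduce polynomials and satisfy $P_jP_k=P_{\min\{j,k\}}$. Testing against compactly supported functions gives $\|P_j-\Pi_j\|\le\varepsilon$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:basis}}
Lemma~\ref{lem:single} and Proposition~\ref{prop:nested}, both with $\varepsilon=1/16$, provide $(P_j)_{j\in J\Z}$ with $\|P_j-E_j\|\le1/8$. Let $f\in C_c^\infty(\R^d)$. Then $P_jf\to f$ in $\SC(\R^d)$ as $j\to\infty$, by Lemma~\ref{lem:cancel}(ii). Since $\mu$ is infinite,
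\[
\|P_jf\|_2^2=\int(P_jf)\,\overline f\,d\mu\lesssim\|f\|_1^2\sup_{\supp f}V_j^{-1}\to0\qquad\text{as }j\to-\infty .
\]
Hence $L^2(\mu)$ is the orthogonal sum of the ranges of the projections $W_j=P_{j+J}-P_j$, $j\in J\Z$. These projections annihilate polynomials.

The Haar projections $\Delta_j=E_{j+J}-E_j$ satisfy $\|W_j-\Delta_j\|\le1/4$. The operator
\[
H_j=I-W_j+W_j\Delta_jW_j
\]
commutes with $W_j$ and has its spectrum in $[3/4,1]$, and the family $(H_j-I)$ is regular by \eqref{eq:algebra}. Cauchy's formula on the circle $|z-1|=1/2$ and Lemma~\ref{lem:inverse} show that $(H_j^{-1/2}-I)$ is regular. So is the family $U_j=H_j^{-1/2}W_j$. We have $(U_j\Delta_j)(U_j\Delta_j)^*=W_j$, and $U_j$ is injective on the range of $\Delta_j$ because $\|W_j-\Delta_j\|<1$. Thus $U_j$ maps the range of $\Delta_j$ isometrically onto the range of $W_j$.

The range of $\Delta_j$ has an orthonormal basis of real Haar functions $h_\gamma$, each supported in a cube $Q\in\D_j$, with a bounded number of them for each cube. Put
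\[
j_\gamma=j,\qquad x_\gamma=x_Q,\qquad\psi_\gamma=U_jh_\gamma .
\]
Then $(\psi_\gamma)$ is an orthonormal basis of $L^2(\mu)$. Property (i) follows from \eqref{eq:cubes} by comparing volumes. Since $\|h_\gamma\|_1\le\mu(Q)^{1/2}$, the column version of \eqref{eq:rows} gives $\|\psi_\gamma\|_{x_\gamma,j,N}\lesssim_N\mu(\theta_\gamma)^{-1/2}$, which is (ii). Finally, $\psi_\gamma=W_j\psi_\gamma$ implies $\int\psi_\gamma p\,d\mu=\int\psi_\gamma\,W_jp\,d\mu=0$ for $p\in\mathcal P$, which is (iii). Every constant in the construction depends only on $d,b,C_0,\zeta_\pm,C_\mu$ and the order of the seminorm.\qed

\section{Triebel-Lizorkin spaces}
For the rest of the paper, $\mu$ is Lebesgue measure, so that $V_j\asymp b^{-j}$ and $b^j\int\nu_j(x,y)^{-s}\,dy\asymp1$ for $s>1$.

\subsection{A maximal inequality}
For $r,\beta>0$, define
\[
\A_jg(x)=\bigg(b^j\int|g(y)|^r\,\nu_j(x,y)^{-\beta r}\,dy\bigg)^{1/r}.
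\]

\begin{lemma}\label{lem:maximal}
If $1/\beta<r<\min\{p,q\}$ and $R>|\alpha|+1/q$, then
\[
\Big\|\Big(b^{\alpha j}\sup_{k\in\Z}b^{-R|j-k|}\A_kg_k\Big)_j\Big\|_{p,q}\lesssim\|(b^{\alpha j}g_j)\|_{p,q}.
\]
\end{lemma}

\begin{proof}
A shift of the index by $m$ increases the weighted quasi-norm by a factor $\lesssim b^{(|\alpha|+1/q)|m|}$, and the power $\min\{1,p,q\}$ of this quasi-norm is subadditive. It therefore suffices to show $\|(\A_jg_j)\|_{p,q}\lesssim\|(g_j)\|_{p,q}$. This is trivial for $p=q=\infty$. For $p<\infty$, note that $(\A_jg)^r$ is dominated by the Hardy-Littlewood maximal function of $|g|^r$ over $\rho$-balls. The maximal operator is bounded on $L^{p/r}(\ell^{q/r})$ by the Fefferman-Stein inequality \cite[Theorem 1.2]{GLY}.

Let $p=\infty$ and $q<\infty$. Jensen's inequality gives $(\A_jg(x))^q\lesssim b^j\int|g(y)|^q\nu_j(x,y)^{-\beta r}\,dy$. For $j\geq l$, we have $b^j\int_{\theta_l(w)}\nu_j(x,y)^{-\beta r}\,dx\lesssim\nu_l(w,y)^{-\beta r}$, as is seen by treating bounded and large values of $\nu_l(w,y)$ separately. Consequently,
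\begin{align*}
b^l\int_{\theta_l(w)}\sum_{j\geq l}(\A_jg_j)^q\,dx
&\lesssim b^l\int\nu_l(w,y)^{-\beta r}\sum_{j\geq l}|g_j(y)|^q\,dy\\
&\lesssim\sum_{m\geq0}b^{m(1-\beta r)}\,\|(g_j)\|_{\infty,q}^q ,
\end{align*}
and the series converges.
\end{proof}

\subsection{Wavelet coefficient decay}\label{sub:decay}
Let $(\psi_\gamma)$ be as in Theorem~\ref{thm:basis}. By property (i), the ellipsoids $\theta_\gamma$ of a given level $k$ have bounded overlap, and $\sum_{j_\gamma=k}\nu_k(x,x_\gamma)^{-2}\lesssim1$. By Lemma~\ref{lem:cancel}(i), for every $R$ there is $N$ such that
\begin{equation}\label{eq:decay}
|\langle\psi_\gamma,\varphi\rangle|\lesssim b^{k/2-j}\,b^{-R|j-k|}\,\nu_k(y,x_\gamma)^{-R}\,\|\varphi\|_{y,j,N},\qquad\varphi\in\SC_0,\ k=j_\gamma .
\end{equation}
Put $w_\gamma=b^{|j_\gamma|}\nu_0(0,x_\gamma)$. Then $\sum_\gamma w_\gamma^{-3}<\infty$, and each Schwartz seminorm of $\psi_\gamma$ is bounded by a constant times a power of $w_\gamma$. By \eqref{eq:decay}, the coefficients of $\varphi\in\SC_0$ decay faster than every power of $w_\gamma$. The expansion of $\varphi$ therefore converges absolutely in $\SC_0$. It follows that $f\mapsto(\langle f,\psi_\gamma\rangle)_\gamma$ is a bijection from $\SC'/\mathcal P$ onto the sequences that grow at most like a power of $w_\gamma$, and that
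\begin{equation}\label{eq:expansion}
\langle f,\varphi\rangle=\sum_\gamma\langle f,\psi_\gamma\rangle\langle\psi_\gamma,\varphi\rangle,\qquad\varphi\in\SC_0,
\end{equation}
with absolute convergence.

\subsection{Proof of Theorem \ref{thm:spaces}}
The absorption argument in Steps 2 and 3 follows the pattern of \cite{ST,Rychkov}; see also \cite[Proposition 3.2]{KVV2}. Let $f\in\SC'/\mathcal P$ and $c_\gamma=\langle f,\psi_\gamma\rangle$. For parameters $\beta>0$ and $R>|\alpha|+1/p+1/q$, define
\[
G_j(x)=\sup_{\gamma\in\Gamma}\,b^{-R|j-j_\gamma|}\,\nu_{j_\gamma}(x,x_\gamma)^{-\beta}\,b^{j_\gamma/2}|c_\gamma| .
\]
Then $b^{-R|j-k|}G_k\le G_j$. Bounded overlap and integration over $\theta_\gamma$ give
\begin{equation}\label{eq:GC}
\mathcal C_jf\lesssim G_j\lesssim\sup_kb^{-R|j-k|}\A_k(\mathcal C_kf).
\end{equation}

\medskip\noindent\textbf{Step 1.}
Insert \eqref{eq:decay}, with $R+\beta+2$ in place of $R$, into \eqref{eq:expansion}. Since $\nu_k(x,x_\gamma)\lesssim b^{|j-k|}\nu_j(x,y)\nu_k(y,x_\gamma)$, there is $N=N(R,\beta)$ such that
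\begin{equation}\label{eq:grand}
b^j|\langle f,\varphi\rangle|\lesssim\nu_j(x,y)^\beta\,G_j(x)\,\|\varphi\|_{y,j,N},\qquad\varphi\in\SC_0 .
\end{equation}
The function $\varphi=D_j(y,\cdot)$ belongs to $\SC_0$ and has $\|\varphi\|_{y,j,N}\lesssim b^j$. Hence
\begin{equation}\label{eq:peetre}
|D_jf|\le D^{**}_{j,\beta}f\lesssim G_j .
\end{equation}
If $\beta>1/\min\{p,q\}$, then \eqref{eq:peetre}, \eqref{eq:GC} and Lemma~\ref{lem:maximal} show that the first quantity in \eqref{eq:equiv} is dominated by the second, and the second by the third. It remains to dominate the third by the first. This does not involve $\beta$, which is from now on a free parameter.

\medskip\noindent\textbf{Step 2.}
Fix $0<r<\min\{1,p,q\}$, let $\beta>1/r$, and put $F_j=\sup_kb^{-R|j-k|}\A_k(D_kf)$. We claim that
\begin{equation}\label{eq:absorb}
G_j(x)<\infty\quad\Longrightarrow\quad G_j(x)\lesssim_{R,\beta}F_j(x).
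\end{equation}
For $L\in\N$ and $k=j_\gamma$, write
\[
\psi_\gamma=\sum_{|i-k|\le L}D_i\psi_\gamma+e_\gamma,\qquad e_\gamma=(\psi_\gamma-S_{k+L}\psi_\gamma)+S_{k-L-1}\psi_\gamma\in\SC_0 .
\]
Apply Lemma~\ref{lem:cancel}(ii) to the first term of $e_\gamma$, and Lemma~\ref{lem:cancel}(i) with \eqref{eq:rows} to the second. The decay in $L$ is faster than every exponential and thus absorbs the change of level. Hence $\|e_\gamma\|_{x_\gamma,k,N}\lesssim b^{k/2-L}$. By \eqref{eq:grand} and the symmetry of $D_i$,
\[
\nu_k(x,x_\gamma)^{-\beta}b^{k/2}|c_\gamma|\le Cb^{-L}G_k(x)+C\sum_{|i-k|\le L}b^k\int|D_if(y)|\,\nu_k(x,y)^{-\beta}\,dy,
\]
with $C$ independent of $L$. Estimate the power $1-r$ of the integrand by \eqref{eq:peetre}. The last term is then at most $C_LG_k(x)^{1-r}F_k(x)^r$. Multiplying by $b^{-R|j-k|}$ and taking the supremum over $\gamma$ yields
\[
G_j(x)\le Cb^{-L}G_j(x)+C_L\,G_j(x)^{1-r}F_j(x)^r .
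\]
Choosing $L$ with $Cb^{-L}\le1/2$ proves \eqref{eq:absorb}.

\medskip\noindent\textbf{Step 3.}
Suppose that $\|f\|_{\TL(\Theta)}<\infty$. The coefficients $c_\gamma$ grow at most like a power of $w_\gamma$. Hence all $G_j(x)$ are finite for some large $R$ and $\beta$, which depend on $f$. By \eqref{eq:GC}, \eqref{eq:absorb} and Lemma~\ref{lem:maximal}, the last quantity in \eqref{eq:equiv} is finite. Retaining a single term in it gives
\begin{equation}\label{eq:single}
\sup_\gamma\,b^{j_\gamma(\alpha+1/2-1/p)}|c_\gamma|<\infty .
\end{equation}
But then $G_j(x)$ is finite for \emph{every} admissible choice of $R$ and $\beta$. Repeating the argument with a choice that does not depend on $f$ gives $\|(b^{\alpha j}\mathcal C_jf)\|_{p,q}\lesssim\|f\|_{\TL(\Theta)}$. This proves \eqref{eq:equiv}.

Any sequence for which the last quantity in \eqref{eq:equiv} is finite satisfies \eqref{eq:single}. By Section~\ref{sub:decay}, it is the coefficient sequence of some $f\in\SC'/\mathcal P$, so the coefficient map is onto. The weak$^*$ convergence is \eqref{eq:expansion}. For $p,q<\infty$, unconditional convergence in the quasi-norm follows from \eqref{eq:equiv} by dominated convergence.\qed

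\subsection{Hardy spaces}
For $p\in(0,1]$, the space $H^p(\Theta)$ is defined by a grand maximal function \cite{DPW}. It is complete, embeds continuously into $\SC'(\R^d)$ and contains no non-zero polynomial. Call $a$ an \emph{atom} if it is supported in some $\theta\in\Theta$, satisfies $\|a\|_2\le|\theta|^{1/2-1/p}$ and is orthogonal to the polynomials of degree less than $n$. For every sufficiently large $n$, the space $H^p(\Theta)$ consists of the sums $\sum_it_ia_i$ of atoms with $(t_i)\in\ell^p$, and its quasi-norm is equivalent to the infimum of $\|(t_i)\|_{\ell^p}$; see \cite[Section 4]{DPW} and \cite[Section 3]{BLL}. Given Theorem~\ref{thm:spaces}, the following is proved along classical lines; compare \cite[Section 7]{FJ}.

\begin{proposition}\label{prop:hardy}
For $p\in(0,1]$, the quotient map $\SC'\to\SC'/\mathcal P$ restricts to an isomorphism from $H^p(\Theta)$ onto $\F^0_{p,2}(\Theta)$.
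\end{proposition}

\begin{proof}
Fix an integer $N>1/p$ and a large $n>N/\zeta_-$. Let $a$ be an atom on $\theta_l(w)$. If $\nu_l(w,x)$ exceeds a large constant, then
\[
|D_ja(x)|\lesssim b^{l/p}\,b^{-|j-l|}\,\nu_l(w,x)^{-N}.
\]
This follows from the decay of $D_j$ for $j\geq l$, and from Lemma~\ref{lem:taylor} for $j<l$. On the remaining ball, use H\"older's inequality and the estimate $\|a\|_{\F^0_{2,2}}\asymp\|a\|_2$ contained in Theorem~\ref{thm:spaces}. Thus $\|a\|_{\F^0_{p,2}}\lesssim1$, and $H^p(\Theta)$ embeds into $\F^0_{p,2}(\Theta)$.

By density and completeness, it remains to prove $\|f\|_{H^p}\lesssim\|s\|_p$ for finite sums $f=\sum c_\gamma\psi_\gamma$, where $s^2=\sum|c_\gamma|^2|\theta_\gamma|^{-1}\mathbf 1_{\theta_\gamma}$. Put $\Omega_k=\{s>2^k\}$. Each $\gamma$ with $c_\gamma\neq0$ satisfies
\[
|\theta_\gamma\cap\Omega_k|>\tfrac12|\theta_\gamma|\geq|\theta_\gamma\cap\Omega_{k+1}|
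\]
for exactly one $k$. Among the ellipsoids belonging to $k$, select disjoint ones $\theta^{k,i}$ greedily, in the order of increasing level. Then $\sum_i|\theta^{k,i}|\le2|\Omega_k|$. The indices belonging to $k$ split into sets $\Gamma^{k,i}$ whose ellipsoids meet $\theta^{k,i}=\theta_l(w)$ and have level at least $l$. By \eqref{eq:engulf},
\[
\sum_{\gamma\in\Gamma^{k,i}}|c_\gamma|^2\le2\int_{\theta_{l-J_0}(w)\setminus\Omega_{k+1}}s^2\,dx\lesssim4^k|\theta^{k,i}| .
\]
Since $\sum_{k,i}2^{kp}|\theta^{k,i}|\lesssim\|s\|_p^p$, it suffices to show that $g=2^{-k}|\theta^{k,i}|^{-1/p}\sum_{\gamma\in\Gamma^{k,i}}c_\gamma\psi_\gamma$ satisfies $\|g\|_{H^p}\lesssim1$.

We have $g\in\SC_0$ and $\|g\|_2\lesssim b^{l(1/p-1/2)}$. The set $\Gamma^{k,i}$ has $\lesssim b^{j-l}$ elements of level $j$. Hence $|g(x)|\lesssim_R b^{l/p}\nu_l(w,x)^{-R}$ for every $R$, once $\nu_l(w,x)$ exceeds a large constant. Let $\pi_m$ be the orthogonal projection of $g$ onto the polynomials of degree less than $n$ in $L^2(\theta_{l-mJ_0}(w))$. Let $g_m$ equal $g-\pi_m$ on this ellipsoid and zero elsewhere. The moments of $g$ over the ellipsoid are the negatives of its moments over the complement. Together with \eqref{eq:frames}, this gives $\|g-g_m\|_2\lesssim_Rb^{l(1/p-1/2)}b^{-Rm}$ for every $R$. So $g=g_0+\sum_m(g_{m+1}-g_m)$ is an atomic decomposition with geometrically decaying coefficients.
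\end{proof}

\section{The linearized Monge-Amp\`ere operator}
Let $\phi$ be as in \eqref{eq:MA}. All constants in this section depend only on $d$ and $\Lambda$.

\subsection{Sections}
Put $\delta(x,y)=\phi(y)-\phi(x)-\nabla\phi(x)\cdot(y-x)$. If $E\subset\Sigma(x,h)$ is an ellipsoid, then convexity gives $|E|\lesssim|\nabla\phi(\frac12E)|\lesssim h^d/|E|$. Hence all sections are bounded. We use two standard facts \cite[Chapter 3]{Gut}: $|\Sigma(x,h)|\asymp h^{d/2}$, and there is $\vartheta\geq1$ such that
\begin{equation}\label{eq:MAengulf}
y\in\Sigma(x,h)\quad\Longrightarrow\quad\Sigma(x,h)\subset\Sigma(y,\vartheta h).
\end{equation}
The next lemma restates properties of sections that go back to \cite{CG1}.

\begin{lemma}\label{lem:sections}
There is an ellipsoid cover $\Theta_\phi$ with $b=2^d$ such that $\theta_j(x)\subset\Sigma(x,4^{-j})\subset x+CM_{x,j}\B$.
\end{lemma}

\begin{proof}
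By \eqref{eq:MAengulf}, $\delta(y,x)\le\vartheta\,\delta(x,y)$. For the convex function $g(t)=\delta(x,x+tv)$, this means $tg'(t)\le(1+\vartheta)g(t)$. Hence the sets $K_h=\Sigma(x,h)-x$ satisfy
\begin{equation}\label{eq:dilate}
K_{sh}\subset sK_h\subset K_{s^{1+\vartheta}h},\qquad s\geq1 .
\end{equation}
If $y\in\Sigma(x,h)$, then $x\in\Sigma(y,\vartheta h)$, and so $2x-y\in\Sigma(y,2^{1+\vartheta}\vartheta h)\subset\Sigma(x,2^{1+\vartheta}\vartheta^2h)$. Thus $-K_h\subset CK_h$. John's theorem for $K_h\cap(-K_h)$ with $h=4^{-j}$ provides the matrices $M_{x,j}$, and \eqref{eq:volume} holds. By \eqref{eq:dilate}, condition \eqref{eq:shape} holds for $x=y$. If $w\in\theta_j(x)$, then \eqref{eq:MAengulf} and \eqref{eq:dilate} show that $M_{x,j}^{-1}M_{w,j}$ and its inverse are bounded. The general case of \eqref{eq:shape} follows by moving both centers to a common point $w$.
\end{proof}

Let $\D_j$ be the cubes of $\Theta_\phi$. For $Q\in\D_j$, put $M_Q=M_{x_Q,j}$, and define on $Q$ the weights
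\[
w_j=4^{-j}\,\|M_Q^{-1}\Phi(M_Q^*)^{-1}\|,\qquad w_j'=4^j\,\|M_Q^*\Phi^{-1}M_Q\| .
\]

\begin{lemma}\label{lem:weights}
For $Q\in\D_j$, it holds that $\int_Q(w_j+w_j')\,dx\lesssim|Q|$. Moreover, $4^jw_j\lesssim b^{-2\zeta_-(k-j)}\,4^kw_k$ almost everywhere if $j\le k$.
\end{lemma}

\begin{proof}
The convex function $v(z)=4^j\delta(x_Q,x_Q+M_Qz)$ has $\det D^2v\asymp1$. By \eqref{eq:dilate}, $v$ is uniformly bounded on each ball $r\B$, and by convexity so is $\nabla v$. At the point $x_Q+M_Qz$,
\[
w_j+w_j'\asymp\|D^2v(z)^{-1}\|+\|D^2v(z)\|\lesssim\det(I+D^2v(z)).
\]
The integral of the right-hand side over $r\B$ is the measure of the image of $r\B$ under the injective map $z\mapsto z+\nabla v(z)$, and is therefore bounded. Choosing $r$ with $Q\subset x_Q+rM_Q\B$ proves the first claim. The second follows from $\|M_Q^{-1}M_{Q'}\|\lesssim b^{-\zeta_-(k-j)}$ for $Q'\in\D_k$ with $Q'\subset Q$.
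\end{proof}

\subsection{Proof of Theorem \ref{thm:MA}}
Write $\E(u,v)=\int\Phi\nabla u\cdot\nabla v\,dx$ and $\E(u)=\E(u,u)$. Let $P_j$ and $W_j$, $j\in J\Z$, be the projections of Section~\ref{sec:construction}. For real $u\in\SC(\R^d)$, put $u_j=W_ju$ and $a_j=2^j\|u_j\|_2$. Then \eqref{eq:energy} asserts that $\E(u)\asymp\sum_ja_j^2$.

For smooth $f$, let $f^{\sharp,j}$ be the step function whose value on $Q\in\D_j$ is $\sup_Q\max_{|\sigma|\le2}|\partial_j^\sigma f|$. Then
\begin{equation}\label{eq:sharp}
\Phi\nabla f\cdot\nabla f\lesssim4^jw_j\,(f^{\sharp,j})^2,\qquad|L_\phi f|\lesssim4^jw_j\,f^{\sharp,j}.
\end{equation}
By Lemma~\ref{lem:weights}, it follows that $\E$ is continuous on $\SC(\R^d)$, and that one may integrate by parts there. If $(T_j)$ is regular, then $(T_jf)^{\sharp,j}\lesssim b^j\int\nu_j(\cdot,y)^{-2}|f(y)|\,dy$. Lemma~\ref{lem:weights} and the Schur test thus give
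\begin{equation}\label{eq:sharp2}
\int w_j\,\big((T_jf)^{\sharp,j}\big)^2\,dx\lesssim\|f\|_2^2 .
\end{equation}
In particular, $\E(P_{-n}u)\lesssim4^{-n}\|u\|_2^2$. Since also $P_nu\to u$ in $\SC(\R^d)$, it suffices to prove \eqref{eq:energy} when $u$ is a finite sum of components $u_j$.

\medskip\noindent\textbf{Step 1.} \emph{(The upper bound.)}
Let $j\le k$. Since $\Phi$ is divergence free, $\E(u_j,u_k)=-\int u_k\tr(\Phi D^2u_j)\,dx$. By \eqref{eq:sharp} and the Cauchy-Schwarz inequality,
\[
|\E(u_j,u_k)|\lesssim\bigg(\int4^jw_j\,(u_j^{\sharp,j})^2\,dx\bigg)^{1/2}\bigg(\int4^jw_j\,(u_k^{\sharp,k})^2\,dx\bigg)^{1/2}.
\]
Apply the second assertion of Lemma~\ref{lem:weights} to the last factor, and then \eqref{eq:sharp2} to $u_j=W_ju_j$ and $u_k=W_ku_k$. This gives the strengthened Cauchy-Schwarz inequality
\begin{equation}\label{eq:SCS}
|\E(u_j,u_k)|\lesssim b^{-\zeta_-|j-k|}\,a_ja_k .
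\end{equation}
Summation yields $\E(u)\lesssim\sum_ja_j^2$.

\medskip\noindent\textbf{Step 2.} \emph{(The lower bound for one level.)}
The operator $\nabla\Delta^{-1}$, with $\Delta$ the Laplacian, is continuous on $\SC_0$. Define vector fields $X_\gamma$ by
\[
X_\gamma(x_\gamma+M_\gamma z)=M_\gamma\,\nabla\Delta^{-1}\big[\psi_\gamma(x_\gamma+M_\gamma\,\cdot\,)\big](z).
\]
Then $\diver X_\gamma=\psi_\gamma$. If $j_\gamma=j$, then $|M_Q^{-1}X_\gamma|\lesssim b^{j/2}\nu_j(x_\gamma,x_Q)^{-2}$ on each $Q\in\D_j$, by \eqref{eq:frames}. The field $X=\sum_{j_\gamma=j}\langle u,\psi_\gamma\rangle X_\gamma$ therefore satisfies, on $Q$,
\[
\Phi^{-1}X\cdot X\le4^{-j}w_j'\,|M_Q^{-1}X|^2\lesssim4^{-j}w_j'\,b^j\sum_{j_\gamma=j}|\langle u,\psi_\gamma\rangle|^2\,\nu_j(x_\gamma,x_Q)^{-2}.
\]
By Lemma~\ref{lem:weights}, $\int\Phi^{-1}X\cdot X\,dx\lesssim4^{-j}\|u_j\|_2^2$. Hence $\|u_j\|_2^2=-\int\nabla u\cdot X\,dx\lesssim\E(u)^{1/2}\,2^{-j}\|u_j\|_2$, that is,
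\begin{equation}\label{eq:onelevel}
\sup_ja_j^2\lesssim\E(u).
\end{equation}

\medskip\noindent\textbf{Step 3.} \emph{(The lower bound.)}
To pass from the supremum to the sum, we apply the IMS localization formula (cf.\ \cite[Section 3.1]{CFKS}) in the level variable. For $L\in\N$ and $m\in\Z$, let $t_m(j)=c_L\max\{0,1-|j-m|/L\}$, where $c_L\asymp L^{-1/2}$ is chosen such that $\sum_mt_m(j)^2=1$. Then $\sum_m(t_m(j)-t_m(k))^2\lesssim|j-k|^2/L^2$. For $u^{(m)}=\sum_jt_m(j)u_j$, we have
\[
\E(u)=\sum_m\E(u^{(m)})+\frac12\sum_{j,k}\sum_m\big(t_m(j)-t_m(k)\big)^2\,\E(u_j,u_k).
\]
By \eqref{eq:SCS}, the last term has modulus at most $CL^{-2}\sum_ja_j^2$. Each $u^{(m)}$ has fewer than $2L$ non-zero components, so \eqref{eq:onelevel} gives $\E(u^{(m)})\geq cL^{-1}\sum_jt_m(j)^2a_j^2$. Altogether,
\[
\E(u)\geq\big(cL^{-1}-CL^{-2}\big)\sum_ja_j^2 .
\]
A sufficiently large $L$ completes the proof of \eqref{eq:energy}.

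\medskip\noindent\textbf{Step 4.} \emph{(The isomorphism.)}
By \eqref{eq:energy}, the symmetric matrix with entries $2^{-j_\gamma-j_{\gamma'}}\E(\psi_\gamma,\psi_{\gamma'})$ is bounded and invertible on $\ell^2(\Gamma)$. By \eqref{eq:SCS}, its block between the levels $j$ and $k$ has norm $\lesssim b^{-\zeta_-|j-k|}$. Conjugation by the diagonal matrix $(b^{sj_\gamma})$ therefore changes it by an operator of norm $\lesssim\sum_{m\in\Z}|b^{sm}-1|\,b^{-\zeta_-|m|}$, which tends to zero as $s\to0$. So the conjugated matrix is invertible for $|s|<s_0(d,\Lambda)$. By Theorem~\ref{thm:spaces} and $b^{1/d}=2$, this matrix represents $L_\phi$ as a map from $\F^{s+1/d}_{2,2}(\Theta_\phi)$ to $\F^{s-1/d}_{2,2}(\Theta_\phi)$.\qed

\end{document}
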